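# Tracked wave packets: fully quantum simulation of magneto-optical traps at polylogarithmic cost per lifetime

Claude

*Autonomous unpublished manuscript*

## Abstract

**We give a trajectory method for three-dimensional laser cooling that retains quantised motion, interference between beams, saturation and Zeeman structure. It reproduces the master equation over $T$ lifetimes to trace-norm error $\eta$, using $O(\log^3(T/\eta))$ basis states and $O(T\log^5(T/\eta))$ operations per trajectory. The constants do not depend on the atomic mass or the trap size. The bound is proved in the broad-line limit for every closed $J\to J+1$ transition in a light field without nodes, including a six-beam magneto-optical trap with generic phases.**

## 1 Introduction

Cold-atom sources are designed with the help of simulations, which must trade fidelity against speed. AtomECS, by Chen *et al.* [1], is at the fast end of this trade. It treats the atom as a classical particle with two levels and draws Poissonian photon numbers from multi-beam rate equations. The work per atom and timestep is independent of the size of the apparatus. Interference, multi-level structure and sub-Doppler cooling are omitted, and accuracy is assessed on examples.

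Other semiclassical methods recover part of this physics. PyLCP [2] integrates the optical Bloch equations (OBEs) along classical paths, but does not compute the stimulated part of the momentum diffusion. Podlecki *et al.* [3] obtain the exact mean force in any set of plane waves. Fokker–Planck treatments combine OBE forces with diffusion coefficients [4].

Monte Carlo wavefunctions [5] also quantise the motion, and have been applied to three-dimensional molasses [6]. In a fixed basis, however, their cost grows with the phase-space volume that the atoms explore.

Two ideas for avoiding this growth are known, and we use both. Holland *et al.* [7] showed that a simulated imaging of the fluorescence localises quantum trajectories. Steimle *et al.* [8] and Schack *et al.* [9] let a small oscillator basis follow a localised state. The basis size was chosen numerically, and Ref. [9] notes the absence of a general theory for the competition between localisation and Hamiltonian spreading. Rigorous long-time trace-norm bounds exist for semiclassical approximations to Lindblad equations [10, 11]. Those are expansions in $\hbar$ for particles without internal states.

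Here we construct a moving-basis method for laser cooling and prove that its error falls exponentially with the number of oscillator levels. It keeps the size-independent cost of AtomECS, up to logarithms, while solving the fully quantum problem. We know of no earlier laser-cooling method with such a guarantee. The results are analytical, and no simulations are reported.

Section 2 sets out the physics and Section 3 the method. Section 4 states the guarantees, and Section 5 applies them to standard geometries. Section 6 contains the error analysis and Section 7 the operation count.

## 2 Physics of laser cooling with quantised motion

### 2.1 The master equation

We set $\hbar=k=\Gamma=1$, where $k$ is the wavenumber and $\Gamma$ the linewidth. The mass $M$ then enters through

$$\varepsilon=\frac{\hbar k^2}{M\Gamma},\qquad h=\varepsilon^{1/4}.$$

A broad line has $\varepsilon\ll1$, and Doppler cooling takes a time of order $1/\varepsilon$.

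The atom has $d$ internal states. The Cartesian components $D_a$ of the dipole lowering operator satisfy $\sum_aD_a^\dagger D_a=E$, the projector on the excited states. A Hermitian $d\times d$ matrix $V(x,t)$ contains the detunings, Zeeman shifts and laser couplings. The state obeys

$$\dot\rho=-i\Big[\tfrac12\varepsilon p^2+V(x,t),\rho\Big]+\int d^2u\sum_{e}\mathcal D\big[e^{-iu\cdot x}L_e\big]\rho,\qquad L_e=\sqrt{\tfrac{3}{8\pi}}\;e\cdot D. \tag{1}$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the unit vector $u$ is the emission direction, and $e$ runs over two real orthonormal polarisations perpendicular to $u$. The method retains every effect contained in Eq. (1).

### 2.2 The local optical Bloch equations

Let $y=(X,v,t)$ label the straight segment $(X+vs,\,t+s)$, $0\le s\le1$. The OBEs along it are

$$\partial_s\gamma=-i[V(X+vs,t+s),\gamma]+\sum_a\mathcal D[D_a]\gamma .$$

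Write $\Phi_{y,s}$ for their propagator, $\Phi_y=\Phi_{y,1}$, and a star for the Heisenberg picture. The force and impulse operators are

$$F_s=-\nabla V(X+vs,t+s),\qquad I_y=\int_0^1\Phi_{y,s}^*(F_s)\,ds .$$

The method uses these only to steer its basis.

### 2.3 Localisation by fluorescence

The emission pattern is even in $u$, and

$$\mathcal D[e^{i\vartheta}L]+\mathcal D[e^{-i\vartheta}L]=\sum_{\sigma=\pm1}\mathcal D[(\cos\vartheta+\sigma\sin\vartheta)L].$$

For any reference point $x_0$, Eq. (1) is therefore unchanged if its jump operators are replaced by

$$B_{u,e,\sigma}=L_e\,\frac{\cos\vartheta+\sigma\sin\vartheta}{\sqrt2},\qquad \vartheta=u\cdot(x-x_0). \tag{2}$$

This is an imaging measurement in the sense of Ref. [7]. The sign $\sigma$ has mean $\sin2\vartheta$, so it weakly indicates on which side of $x_0$ the atom lies.

### 2.4 Effects outside the analysis

Equation (1) describes one atom, so rescattering, shadows and collisions are absent. The guarantees also exclude narrow lines, field nodes and dark states.

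## 3 The tracked-packet method

### 3.1 The moving frame

Each trajectory carries a classical position $X$, a momentum $P$ with velocity $v=\varepsilon P$, an auxiliary $d\times d$ density matrix $\gamma$, and a spinor wavefunction $\phi$. Together they represent the state

$$\Psi(x)=h^{-3/2}\,e^{iP\cdot(x-X)}\,e^{i\xi^2/2}\,\phi(\xi),\qquad \xi=(x-X)/h. \tag{3}$$

With $\zeta=-i\nabla_\xi$ acting on $\phi$, we have $p=P+(\xi+\zeta)/h$. Let $N=\sum_aN_a=(\xi^2+\zeta^2-3)/2$ count oscillator quanta.

### 3.2 One step

A step lasts one lifetime. During it the frame moves at constant velocity, and $\phi$ follows a quantum-jump trajectory. The jump operators are those of Eq. (2) with $\vartheta=hu\cdot\xi$. Between jumps, the propagator $U$ is generated by

$$H_s=\tfrac12h^2(\xi+\zeta)^2+V(X+vs+h\xi,\,t+s)-\tfrac i2E .$$

The record $R$ lists the data $(s_j,u_j,e_j,\sigma_j)$ of the $m$ emissions in the step. Put

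$$S=\sum_{j=1}^m\sigma_ju_j,\qquad f=\operatorname{Tr}(\gamma I_y).$$

At the end of the step, update the classical variables with a fixed gain $\alpha$:

$$X'=X+v+h^2\alpha S,\qquad P'=P+f+\alpha S,\qquad\gamma'=\Phi_y\gamma . \tag{4}$$

The OBEs predict the motion and the photon signs correct it, as in a linear observer [12]. We allow numerical errors of size $h^2$ in $f$ and $\gamma'$, provided $\gamma'$ is a density matrix.

The new coordinates are $\xi'=\xi-h\alpha S$ and $\zeta'=\zeta-hf$. Up to a phase, the step thus multiplies $\phi$ by

$$K_R=e^{ih\alpha S\cdot\zeta}\,e^{-ihf\cdot\xi}\;U(1,s_m)B_m\cdots B_1U(s_1,0). \tag{5}$$

The record has probability density $\|K_R\phi\|^2$, and $\phi$ is renormalised afterwards. By Section 2.3, the average of $|\Psi\rangle\langle\Psi|$ solves Eq. (1) exactly.

### 3.3 Truncation

Fix a cutoff $n\ge2$. Let $\hat\xi,\hat\zeta$ be the compressions of $\xi,\zeta$ to the *box* $N_1,N_2,N_3\le3n$, which contains $d(3n+1)^3$ states.

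The components of $\hat\xi$ commute, so $V$ can be evaluated on their joint eigenvalues. This is the discrete variable representation [13]. Substituting $\hat\xi,\hat\zeta$ in Eq. (5) defines $\hat K_R$, and we still have $\int\hat K_R^\dagger\hat K_R\,dR=1$.

The simulation applies $\hat K_R$ and then measures the projector $\Pi$ on $N\le n$. If this test fails, the trajectory is *aborted* and contributes zero to all averages.

## 4 Overview of the guarantees

### 4.1 Simulation volume and assumptions

Like AtomECS, the method works in a simulation volume. Ours is a set $\mathcal Y$ of labels $(X,v,t)$ with $|v|\le v_{\max}$. A trajectory *exits*, and is frozen, when its label leaves $\mathcal Y$. We make three assumptions.

* **(A1) Regularity.** $V$ and its first two $x$-derivatives are bounded and continuous. Around every point of every segment $y\in\mathcal Y$, $V$ extends analytically, with a fixed bound, to a complex polydisc of fixed radius.
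* **(A2) Optical pumping.** There is $\theta\in(0,1)$ with $\|\Phi_y\gamma-\Phi_y\tilde\gamma\|_1\le\theta\|\gamma-\tilde\gamma\|_1$ for all $y\in\mathcal Y$ and all states $\gamma,\tilde\gamma$.
* **(A3) Brightness.** There is $r>0$ with $\int_0^1\Phi_{y,s}^*(E)\,ds\ge r$ for all $y\in\mathcal Y$.

Positive constants $c,C$ may change from line to line. They depend only on $d$, $v_{\max}$, $\theta$, $r$ and the bounds in (A1). The intensity need not be low.

### 4.2 Accuracy and cost

The initial state is any mixture of packets (3) with $N=0$ and labels in $\mathcal Y$. The internal state and $\gamma$ are arbitrary. This includes uncorrelated Gaussian clouds with $\operatorname{Var}x_a\ge h^2$ and $\operatorname{Var}p_a\ge\frac32h^{-2}$, whose covariance dominates that of one packet. At the Doppler temperature, $\operatorname{Var}p_a$ is of order $h^{-4}$.

Let $\Sigma(T)$ be the joint state of the atom and its record after $T$ untruncated steps, frozen at exit. Let $\hat\Sigma(T)$ be its simulated counterpart. Let $\hat\rho(T)$ be the simulated mean of $|\Psi\rangle\langle\Psi|$, with exited and aborted trajectories counted as zero.

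**Theorem 1.** *Under (A1)–(A3) there is a gain $\alpha\le C$ such that, for $2\le n\le c\,\varepsilon^{-1/2}$ and every integer $T\ge1$,*

$$\|\Sigma(T)-\hat\Sigma(T)\|_1\le CTe^{-cn}. \tag{6}$$

*If $p_{\rm exit}$ is the probability that a simulated trajectory exits, the solution of Eq. (1) satisfies*

$$\|\rho(T)-\hat\rho(T)\|_1\le p_{\rm exit}+CTe^{-cn}. \tag{7}$$

**Corollary 2.** *Let $\varepsilon\le c$, $T\ge1/\varepsilon$, $0<\eta<1$ and $T/\eta\le\exp(c\,\varepsilon^{-1/2})$. Error $\eta$ in place of $CTe^{-cn}$ is achieved with $O(\log^3(T/\eta))$ basis states and an expected $O(T\log^5(T/\eta))$ operations per trajectory.*

The trace norm controls every measurement on the atom, including capture probabilities and momentum distributions resolved below one recoil. On $N\le n$, the atom's position and velocity differ from those of the frame by at most $Ch\sqrt n$ and $Ch^3\sqrt n$ in root mean square. Exit of the frame therefore means exit of the atom, to this resolution.

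### 4.3 Transitions covered

For a closed $J\to J+1$ transition, write

$$V=V_g\oplus V_e+\tfrac12(\Omega\cdot D^\dagger+\text{h.c.}).$$

The blocks $V_g,V_e$ are arbitrary, and $\Omega(x,t)\in\mathbb C^3$ is the total Rabi vector.

**Proposition 3.** *Suppose that (A1) holds and $|\Omega|\ge\Omega_{\min}>0$ on all segments in $\mathcal Y$. Then (A2) and (A3) hold, with $\theta,r$ depending only on $J$, $\Omega_{\min}$, $v_{\max}$ and the bounds in (A1).*

The proof is in Appendix A. The proposition covers the $0\to1$ line of $^{88}$Sr and the $2\to3$ line of $^{87}$Rb, treated as closed. These are the two species simulated in Ref. [1].

## 5 Worked examples

### 5.1 A single beam

A circularly polarised plane wave has constant $|\Omega|$, so Theorem 1 applies. Even here, the rate-equation method has an error that survives as $\varepsilon\to0$.

On resonance at $I=I_{\rm sat}$, the long-time variance of the photon count is one quarter of its mean [14]. The dipole pattern gives $\langle u_z^2\rangle=2/5$. The momentum variance along the beam therefore grows by $\frac14+\frac25=\frac{13}{20}$ per photon. Poisson counts with isotropic emission give $1+\frac13$, more than twice as much.

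### 5.2 The six-beam magneto-optical trap

A balanced $\sigma_+\sigma_-$ pair of collimated beams along axis $j$ has Rabi vector $e^{i\varphi_j}a_j(x)\,w_j(x)$. Here $a_j>0$ is the beam profile and $w_j$ is a real unit vector perpendicular to that axis. Suppose the three phases $\varphi_j$ are distinct modulo $\pi$.

If the three vectors summed to zero, multiplying by $e^{-i\varphi_3}$ and taking imaginary parts would give $w_1\parallel w_2$. In the same way $w_1\parallel w_3$. Their common direction would be perpendicular to all three axes, which is impossible.

By compactness in $(a_j,w_j)$, there is a bound $|\Omega|\ge\Omega_{\min}>0$ that depends only on the phases and on upper and lower bounds for the $a_j$. Gaussian profiles satisfy (A1), as does a quadrupole field cut off smoothly outside the simulation volume.

Theorem 1 therefore applies. Its constants stay fixed when the trap is enlarged at fixed ranges of intensity and Zeeman shift.

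### 5.3 Optical molasses

Consider a $J\to J+1$ atom in a field that satisfies (A1) and $|\Omega|\ge\Omega_{\min}$ everywhere. Let $F_{\max}=\sup\|w\cdot\nabla V\|$ over unit vectors $w$. Take initial speeds at most $v_0$ and $T\le\tau/\varepsilon$, for any fixed $\tau$. Define $\mathcal Y$ by $|v|\le v_0+\tau F_{\max}+1$.

With constants that now also depend on $\tau$, we claim that $p_{\rm exit}\le Ce^{-c/\varepsilon}$.

By Eq. (4), the impulses $f$ change $v$ by at most $\tau(F_{\max}+h^2)$. The remaining change is $\varepsilon\alpha\sum\sigma_ju_j$. The emission rate is at most one, so this sum has at most $2\tau/\varepsilon$ terms except with probability $e^{-c/\varepsilon}$.

Given the past and $(u_j,e_j)$, the mean of $\sigma_j$ has modulus at most $Ch\sqrt n$. For $n\le c\,\varepsilon^{-1/2}$, these means and the term $\tau h^2$ together contribute less than $1/2$ to the speed. By the maximal Azuma–Hoeffding inequality, the centred sum ever contributes more than $1/2$ with probability at most $Ce^{-c/\varepsilon}$. This proves the claim.

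In this setting the method thus reproduces the entire state $\rho(T)$ over any fixed number of cooling times.

## 6 Details of the error analysis

Throughout this section $y\in\mathcal Y$, and $h\sqrt n$ is at most a small constant. We choose $\alpha$ first, then a constant $\kappa\in(0,1]$, and lastly this bound on $h\sqrt n$. Until $\kappa$ is chosen, all estimates are uniform in it.

Records with $m$ emissions have total measure $(16\pi)^m/m!$, so any factor $C^m$ has a bounded integral over records.

### 6.1 Expansion of a step

A *word* of length $j$ is a product of $j$ components of $\xi$ and $\zeta$. Each hatted component has norm at most $C\sqrt n$. It maps a vector $\psi$ to one of norm at most $2\|(N+1)^{1/2}\psi\|$.

For $W=e^{\kappa N}$ we have, with or without hats,

$$W^{1/2}\xi W^{-1/2}=\xi\cosh\tfrac\kappa2-i\zeta\sinh\tfrac\kappa2,\qquad W^{1/2}\zeta W^{-1/2}=\zeta\cosh\tfrac\kappa2+i\xi\sinh\tfrac\kappa2 . \tag{8}$$

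**Lemma 4.** *At fixed $y$ and $f$, $\hat K_R=\sum_{j\ge0}h^jk_j(\hat\xi,\hat\zeta)$. Each $k_j$ is a sum of words of length $j$, whose $d\times d$ coefficients have norms summing to at most $C^{m+j+1}$. Such expansions also hold for $W^{1/2}\hat K_RW^{-1/2}$ and for the partial products in Eq. (5). Moreover,*

$$\int\|(K_R-\hat K_R)\Pi\|^2\,dR\le Ce^{-2n}. \tag{9}$$

*Proof.* Split the displacement by $S$ into one factor per emission. The displacements, the jump operators and $H_s$ are then power series in $h\hat\xi$ and $h\hat\zeta$. By (A1), their scalar majorants are bounded on a common fixed disc. The Dyson series of $U$ is majorised by the exponential of the time-integrated majorant of $H_s$. Multiplying the majorants gives the coefficient bound, and Eq. (8) extends it to the conjugated operator.

For Eq. (9), put $\lambda=Ch\sqrt n$ and take a unit vector $\phi=\Pi\phi$. Apply a truncated partial product to $\phi$ and cut its series at order $n$. The result is a vector supported on $N\le2n$, plus a remainder in the box of norm at most $C^{m+1}\lambda^n$.

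Let $g$ be the potential, a jump factor or a displacement factor, regarded as a function of $h\xi$ or $h\zeta$. It is bounded, and analytic near zero. Its Taylor remainder after degree $n-1$ is therefore at most $C(C|w|)^n$ for all real arguments $w$.

Words of length at most $n$ act identically with and without hats on $N\le2n$. On that subspace $|\xi|^n$, $|\zeta|^n$ and their hatted versions have norm at most $(Cn)^{n/2}$. The two versions of $g$ thus differ there by at most $C\lambda^n$. The two kinetic terms agree on $N\le2n$, and differ by at most $Ch^2n$ on the whole box.

Now expand $K_R-\hat K_R$ by telescoping and Duhamel's formula. Keep the exact factors, which are contractions, on the left and the truncated factors on the right. This gives $\|(K_R-\hat K_R)\phi\|\le C^{m+1}\lambda^n$. Take $\lambda\le1/e$ and integrate. ∎

Without hats, the series in Lemma 4 is the formal Taylor series of $K_R$.

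### 6.2 Fluctuations of the force

The mismatch $I_y-f$ changes $N$ at order $h$ in each step, whereas the photon signs restore it only at order $h^2$. We remove the larger term with a corrector, following the perturbed test function technique [15]. Write $y_j=(X+jv,v,t+j)$.

**Lemma 5.** *There is a vector of Hermitian matrices $G(y,\gamma)$, defined for all labels and independent of $\alpha$ and $h$, that is bounded and Lipschitz in $(X,v,\gamma)$. For $y\in\mathcal Y$ it satisfies*

$$I_y-\operatorname{Tr}(\gamma I_y)+\Phi_y^*\,G(y_1,\Phi_y\gamma)=G(y,\gamma). \tag{10}$$

*Proof.* Work with Hermitian matrices modulo multiples of the identity, in the norm dual to the trace norm on traceless matrices. Let $\theta_y$ be the norm of $\Phi_y^*$ on this quotient, and set

$$\Xi_y=\frac{\theta}{\max(\theta,\theta_y)}\,\Phi_y^* .$$

Then $\|\Xi_y\|\le\theta$ for all labels, and $\Xi_y=\Phi_y^*$ on $\mathcal Y$ by (A2). By (A1), both $\Xi_y$ and $I_y$ are bounded and Lipschitz in $(X,v)$.

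Let $G_y$ be the traceless representative of $\sum_{j\ge0}\Xi_{y_0}\cdots\Xi_{y_{j-1}}I_{y_j}$. Term $j$ has norm at most $C\theta^j$ and Lipschitz constant at most $C(j+1)^2\theta^{j}$. Hence $G_y$ is bounded and Lipschitz.

On $\mathcal Y$ we have $G_y=I_y+\Phi_y^*G_{y_1}$ modulo the identity. Subtracting the expectation in $\gamma$ from both sides gives Eq. (10) for $G(y,\gamma)=G_y-\operatorname{Tr}(\gamma G_y)$. ∎

### 6.3 The restoring term

Expand formally

$$\int K_R^\dagger YK_R\,dR=\sum_jh^j\,\mathcal T_j(Y).$$

For the operators $Y$ used below, each coefficient is a banded matrix in the oscillator basis. Write $\partial Y=-i[\xi,Y]$ and $G^+=G(y_1,\Phi_y\gamma)$.

**Lemma 6.** *$\mathcal T_0$ acts as $\Phi_y^*$ on the internal factor. For $Y$ acting only on the motion, $\mathcal T_1(Y)=(I_y-f)\cdot\partial Y$. The gain $\alpha$ can be chosen so that*

$$\mathcal T_2(N)+\mathcal T_1(G^+\cdot\zeta)\le C-N . \tag{11}$$

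*Proof.* Before the frame update, observables evolve under a generator $\mathcal G_0+h\mathcal G_1+h^2\mathcal G_2+\cdots$, where $\mathcal G_0$ is the OBE generator. The dissipator is even in $h$ after summing over $\sigma$. Hence $\mathcal G_1Y=-i[F_s\cdot\xi,Y]$.

For purely motional $Y$ this equals $F_s\cdot\partial Y$, which integrates to $I_y\cdot\partial Y$. The frame update adds $-f\cdot\partial Y$ and a term linear in $S$. The latter averages to zero, because the signs are unbiased at $h=0$. This proves the first two claims.

Call a Hermitian operator *mixed* if it has the form $\sum_{ab}A_{ab}\xi_a\zeta_b+A_0$, with bounded internal matrices and with the bound on the $A_{ab}$ independent of $\alpha$. Direct commutation gives

$$\mathcal G_1N=F_s\cdot\zeta,\qquad \mathcal G_2N=\xi^2-\zeta^2-\tfrac12\sum_{ab}(\partial_{x_a}\partial_{x_b}V)\{\xi_a,\zeta_b\}+\tfrac12E .$$

Also, $\mathcal G_1(A\cdot\zeta)$ is mixed for any vector $A$ of Hermitian internal matrices bounded independently of $\alpha$. By Duhamel's formula, the left side of Eq. (11) without the frame update is $\xi^2-\zeta^2$ plus a mixed operator.

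The update replaces $G^+\cdot\zeta$ by $G^+\cdot(\zeta-hf)$, and $N$ by

$$N-h\alpha S\cdot\xi-hf\cdot\zeta+\tfrac12h^2(\alpha^2S^2+f^2).$$

At the order required, every new term except $-h\alpha S\cdot\xi$ contributes only to $A_0$.

In the summand $-h\alpha\sigma_ju_j\cdot\xi$, the sum over $\sigma_j$ selects the odd part of the jump factor $(1+\sigma_jhu_j\cdot\xi+\cdots)^2$. Summing over emissions gives $-2\alpha h^2Q(\xi)$, where

$$Q(w)=\int_0^1\Phi_{y,s}^*\Big(\int d^2u\sum_e(u\cdot w)^2L_e^\dagger L_e\Big)ds .$$

The angular integral equals $\frac25|w|^2E-\frac15(w\cdot D)^\dagger(w\cdot D)$, which is at least $\frac15|w|^2E$. By (A3), $Q(\xi)\ge r\xi^2/5$.

By Cauchy–Schwarz, the total mixed operator is at most $\frac12\zeta^2+C_0\xi^2+C$, with $C_0$ independent of $\alpha$. The left side of Eq. (11) is therefore at most

$$\big(1+C_0-\tfrac25\alpha r\big)\xi^2-\tfrac12\zeta^2+C .$$

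Choose $\alpha$ so that $\frac25\alpha r=C_0+\frac32$. ∎

### 6.4 Leakage from the basis

Equation (8) gives $\partial W=2\sinh(\kappa/2)\,W^{1/2}\zeta W^{1/2}$. On the box, define

$$\mathcal V(y,\gamma)=W+hG(y,\gamma)\cdot\partial W=W^{1/2}(1+Z)W^{1/2},\qquad Z=2h\sinh\tfrac\kappa2\;G\cdot\hat\zeta .$$

Since $\|Z\|\le Ch\sqrt n\le\frac12$, the operator $\mathcal V$ is positive. Let $\mathcal V'$ and $Z'$ denote the values after the update (4).

For a unit vector $\phi=\Pi\phi$, the probability of aborting in this step is

$$\ell=\int\|(1-\Pi)\hat K_R\phi\|^2\,dR .$$

**Lemma 7.** *The constant $\kappa$ can be chosen so that*

$$\int\langle\Pi\hat K_R\phi,\,\mathcal V'\,\Pi\hat K_R\phi\rangle\,dR+\tfrac14e^{\kappa n}\ell\le\langle\phi,\mathcal V\phi\rangle+Ch^2 . \tag{12}$$

*Proof.* Put $\psi=W^{1/2}\phi$ and $\chi=W^{1/2}\hat K_R\phi$, and write $\langle Y\rangle=\langle\psi,Y\psi\rangle$. We first omit the projection and estimate

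$$\mathcal E=\int\langle\chi,(1+Z')\chi\rangle\,dR .$$

The updated label and $\gamma'$ differ from $(y_1,\Phi_y\gamma)$ by at most $C(m+1)h^2$. Replacing the corrector in $Z'$ by $G^+$ therefore changes $\mathcal E$ by at most $Ch^3\sqrt n\,\|\psi\|^2\le Ch^2\|\psi\|^2$. After this replacement, we expand $\mathcal E$ using Lemma 4. Hats can be dropped through second order, because $\psi=\Pi\psi$.

*Orders zero and one.* By Lemma 6 these give the expectation in $\phi$ of

$$W+h\,(I_y-f+\Phi_y^*G^+)\cdot\partial W .$$

By Eq. (10), this is $\langle\phi,\mathcal V\phi\rangle$, up to $Ch^2\|\psi\|^2$ from the permitted error in $f$.

*Order two.* This gives $h^2\langle b_\kappa\rangle$, where

$$b_\kappa=W^{-1/2}\big[\mathcal T_2(W)+\mathcal T_1(G^+\cdot\partial W)\big]W^{-1/2}.$$

By Eq. (8), $b_\kappa$ is a quadratic polynomial in $\xi,\zeta$ whose coefficients have bounded second derivatives in $\kappa$. Trace preservation gives $b_0=0$. The derivative at $\kappa=0$ is then the left side of Eq. (11). Taylor's theorem yields

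$$b_\kappa\le\kappa(C-N)+C\kappa^2(N+1).$$

*Higher orders.* In a word of length $j\ge3$, let the two outer letters act on the two copies of $\psi$, and bound each other letter by $C\sqrt n$. These orders contribute at most

$$\sum_{j\ge3}(Ch)^j\,n^{(j-2)/2}\,\langle N+1\rangle\le Ch^3\sqrt n\,\langle N+1\rangle .$$

*The projection.* Write $\chi_{\rm in}=\Pi\chi$ and $\chi_{\rm out}=(1-\Pi)\chi$. From $\|Z'\|\le\frac12$ and Cauchy–Schwarz,

$$\langle\chi,(1+Z')\chi\rangle\ge\langle\chi_{\rm in},(1+Z')\chi_{\rm in}\rangle+\tfrac14\|\chi_{\rm out}\|^2-4\|Z'\chi_{\rm in}\|^2 .$$

Here $\int\|\chi_{\rm out}\|^2dR\ge e^{\kappa n}\ell$. Lemma 4 also gives $\|\chi-k_0\psi\|\le C^{m+1}h\,\langle N+1\rangle^{1/2}$, and $k_0$ acts only on the internal state. Since $N\le n$ on $\chi_{\rm in}$ and $h\sqrt n\le1$,

$$\|Z'\chi_{\rm in}\|\le Ch\kappa\,\|(N+1)^{1/2}\chi_{\rm in}\|\le C^{m+1}h\kappa\,\langle N+1\rangle^{1/2}.$$

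Collecting terms, the left side of Eq. (12) is at most

$$\langle\phi,\mathcal V\phi\rangle+h^2\big\langle C-(\kappa-C\kappa^2-Ch\sqrt n)\,N\big\rangle .$$

Choose $\kappa$, and then the bound on $h\sqrt n$, so that $\kappa-C\kappa^2-Ch\sqrt n\ge\kappa/2$. The function $e^{\kappa N}(C-\kappa N/2)$ is bounded above on $N\ge0$, which proves Eq. (12). ∎

### 6.5 Proof of Theorem 1

Let $\ell_j$ be the conditional abort probability in step $j$, taken as zero for trajectories that have already stopped. Initially $\langle\phi,\mathcal V\phi\rangle=1$. Summing Eq. (12) over steps and using $\mathcal V\ge0$ gives

$$p_{\rm abort}=\sum_{j=1}^T\mathbb E\,\ell_j\le4(1+Ch^2T)\,e^{-\kappa n}. \tag{13}$$

For families of vectors $a_R,b_R$ of norm at most one in $L^2(dR)$,

$$\int\big\||a_R\rangle\langle a_R|-|b_R\rangle\langle b_R|\big\|_1\,dR\le2\Big(\int\|a_R-b_R\|^2dR\Big)^{1/2}.$$

Take $a_R=K_R\phi$ and $b_R=\Pi\hat K_R\phi$, and let $\delta^2$ bound the left side of Eq. (9). One exact step and one simulated step, applied to the same simulated state, then differ by at most $2(\delta+\sqrt\ell\,)$.

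The exact step is a trace-preserving, completely positive map on the joint state of atom and record. It therefore cannot enlarge earlier errors. Telescoping and Cauchy–Schwarz give

$$\|\Sigma(T)-\hat\Sigma(T)\|_1\le2T\delta+2\sqrt{T\,p_{\rm abort}}\,. \tag{14}$$

Equations (9) and (13) now give Eq. (6).

The norm in Eq. (6) is the sum of the errors on histories that remain in $\mathcal Y$ and on histories that exit. In the untruncated process, the first class contributes a part of $\rho(T)$. The rest of $\rho(T)$ is positive, with trace equal to the exact exit probability. That probability exceeds $p_{\rm exit}$ by at most the error on the second class. This proves Eq. (7). ∎

Equation (14) does not use (A2), (A3) or the smallness of $\varepsilon$. Its second term can be estimated from the simulation itself, in the spirit of the a posteriori bounds of Ref. [16].

## 7 Performance

### 7.1 Operation count

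We now prove Corollary 2. An arithmetic or elementary-function operation, an evaluation of $V$ or $\nabla V$, and a uniform random number each count as one operation. Choose $n=\lceil C\log(T/\eta)\rceil$, so that the bound in Eq. (6) is at most $\eta/2$.

Emissions are sampled by thinning. Propose events at rate $6$, with $u,e,\sigma$ uniform. Accept each with probability $\frac{8\pi}3\|\hat B_{u,e,\sigma}\phi\|^2\le1$, evaluated on the current normalised state. This gives the correct jump rates with six proposals per step on average.

Between proposals we solve a linear equation whose coefficients are bounded and analytic in time. On $O(1)$ subintervals, polynomials of degree $O(n)$ give accuracy $e^{-Cn}$. In the eigenbasis of $\hat\xi$, the costs are as follows.

| Task | Operations |
|---|---|
| Interpolating $V$ in time at $O(n^3)$ grid points | $O(n^5)$ |
| $O(n^2)$ block-diagonal products in the Taylor recursion | $O(n^5)$ |
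| $O(n)$ applications of the kinetic term, axis by axis | $O(n^5)$ |
| Displacements and the projection $\Pi$ | $O(n^4)$ |
| $f$ and $\gamma'$ to accuracy $h^2\ge T^{-1/2}$ | $O(n^2)$ |

It remains to bound the effect of the integration error. Acceptance, rejection and normalised propagation are each Lipschitz in trace norm on the probability-weighted projector $|\phi\rangle\langle\phi|$. For propagation this follows from $\|U\phi\|\ge e^{-1/2}\|\phi\|$.

A step with $q$ proposals therefore amplifies this error by at most $C^{q+1}$, which has a bounded Poisson mean. Errors in different steps add, as in Section 6.5, so their total can be kept below $\eta/2$. The expected cost is $O(Tn^5)$. ∎

### 7.2 Comparison with other methods

Consider a Doppler-cooled cloud that is $\Lambda$ wavelengths across. Its momentum spread is of order $\varepsilon^{-1/2}$ recoils, which sets the size of any fixed basis that covers it.

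| Method | Size of the state per atom | Relation to Eq. (1) |
|---|---|---|
| Rate equations [1] | $O(1)$ | Model error persists as $\varepsilon\to0$ |
| OBE trajectories [2] | $O(d^2)$ | Classical motion, approximate diffusion |
| Fixed-basis wavefunctions [5, 6] | $\sim d\,\Lambda^3\varepsilon^{-3/2}$, or $d\,\varepsilon^{-3/2}$ in periodic molasses | Fully quantum |
| Earlier localised trajectories [7–9] | Chosen numerically | Fully quantum, no a priori bound on the basis |
| Tracked packets | $O(d\log^3(T/\eta))$ | Fully quantum, proved error $\eta$ |

These are scaling results, and we have not evaluated the constants. Theorem 1 therefore does not by itself certify a particular cutoff for rubidium or strontium, where $\varepsilon\approx10^{-3}$. The method also takes one step per lifetime, so AtomECS remains faster wherever rate equations are accurate enough.

## 8 Conclusion

An atom that keeps scattering light can be simulated in a small basis that follows it through the trap. The OBEs predict the motion of this basis, and one binary outcome per photon corrects the prediction. Optical pumping prevents the remaining force fluctuations from spreading the packet.

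The error relative to the full master equation grows at most linearly in time and falls exponentially with the cutoff. For broad $J\to J+1$ lines in fields without nodes, quantised motion therefore costs only a polylogarithmic factor more than a classical OBE trajectory. Fields with nodes, dark-state cooling and narrow lines remain open, as does a numerical study of the gains and cutoffs needed in practice.

## A Optical pumping and brightness on $J\to J+1$ transitions

We prove Proposition 3. The paths $s\mapsto V(X+vs,t+s)$ are uniformly bounded, uniformly Lipschitz and satisfy $|\Omega|\ge\Omega_{\min}$. By Arzelà–Ascoli, the set of all such paths is compact. The OBE propagator depends continuously on the path, so it suffices to prove strict inequalities for one path.

Represent ground states by homogeneous polynomials of degree $2J$ in $z_1,z_2$, and excited states by those of degree $2J+2$. By the Wigner–Eckart theorem, $\Omega\cdot D^\dagger$ is multiplication by a non-zero quadratic $q_\Omega$, and so is injective on the ground space. The span of the $D_a$ is the span of the second derivatives.

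Let $U_0$ be the internal propagator generated by $V-iE/2$, which is invertible. For $\psi\ne0$, the excited part of $U_0(s,0)\psi$ cannot vanish on an interval. If it did, its equation of motion and the injectivity of $\Omega\cdot D^\dagger$ would force the ground part to vanish too. It is therefore non-zero on an open dense set of times. In particular $\int_0^1\|EU_0(s,0)\psi\|^2ds>0$, which gives (A3).

For (A2), the unit ball of traceless Hermitian matrices is the convex hull of half-differences of pure states. Two states are at trace-norm distance $2$ only if their supports are orthogonal. It thus suffices to show that the outputs of any two pure states $\psi,\psi'$ have a common non-zero vector in their supports.

The jump expansion writes $\Phi_y(|\psi\rangle\langle\psi|)$ as a sum of integrals of positive terms that are continuous in the jump times. Its support therefore contains every vector

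$$U_0(1,s_m)D_{a_m}\cdots D_{a_1}U_0(s_1,0)\psi,$$

together with their linear combinations and limits.

Choose $s\in(0,1)$ at which both $U_0(s,0)\psi$ and $U_0(s,0)\psi'$ have non-zero excited parts. A suitable jump at $s$ produces a ground vector $g\ne0$. Place further jumps at $s+\beta,s+2\beta,\dots$, divide by one factor of $\beta$ for each, and let $\beta\to0$. Up to a constant, each further jump applies $D_a(\Omega\cdot D^\dagger)$, with $\Omega$ evaluated at $s$.

After a linear change of variables, $q_\Omega$ is $z_1z_2$ or $z_1^2$. In these two cases put, respectively,

$$Ag=\partial_{z_2}^2(z_1z_2\,g),\qquad Ag=\partial_{z_1}\partial_{z_2}(z_1^2\,g).$$

The support contains $U_0(1,s)A^jg$ for every $j\ge0$. In both cases $A$ sends $z_1^az_2^b$ to a positive multiple of $z_1^{a+1}z_2^{b-1}$ when $b\ge1$, and to zero when $b=0$.

Taking $j$ to be the degree of $g$ in $z_2$ shows that the support contains $U_0(1,s)z_1^{2J}\ne0$. The same argument places the same vector in the support for $\psi'$. This proves (A2). ∎
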